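\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\DeclareMathOperator{\mes}{mes}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Strong Bochner--Riesz summability of Walsh series]{Almost everywhere strong summability of Bochner--Riesz means of multiple Walsh--Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a 1987 theorem of Harris, the circular partial sums of a double Walsh--Fourier series can diverge almost everywhere in each $L^p$ with $p<2$. We determine the critical index for the almost everywhere strong summability of the Bochner--Riesz means of Walsh--Fourier series. For all $d\ge2$ and $1\le p\le2$ it equals $d(1/p-1/2)-1/2$. In particular, the means of any order below $(d-1)/2$ diverge almost everywhere for some integrable function. We also show that the Carleson--Sj\"olin theorem fails for the Walsh system for every $p\ne2$.
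\end{abstract}

\maketitle

\section{Introduction}

In 1936 Bochner \cite{boc} studied the summation of $d$-dimensional trigonometric Fourier series by the factors $(1-|n|^2/r^2)_+^\alpha$. For $\alpha>(d-1)/2$ these means converge almost everywhere for every integrable function. For smaller orders one can ask for strong summability, that is, convergence in quadratic mean with respect to the radius. By results of Stein \cite{ste58} and Sunouchi \cite{sun}, this holds almost everywhere for $f\in L^p$, $1\le p\le2$, when $\alpha$ exceeds
\[
\alpha(p):=d\Big(\frac1p-\frac12\Big)-\frac12 .
\]
Kim and Seeger \cite{ks} reached the endpoint $\alpha=\alpha(p)$ for $1<p<2$. In the plane, the theorem of Carleson and Sj\"olin \cite{cs} gives norm convergence of the means of every positive order for $4/3\le p\le4$.

Much less is known for the Walsh system. Harris \cite{har} showed that the circular and the triangular partial sums can diverge almost everywhere in $L^p$ for each $p<2$. The positive results concern polyhedral sums. Weisz \cite{wei} proved the a.e.\ convergence of the cubical partial sums for $p>1$. G\'at \cite{gat} proved that the planar triangular Fej\'er means converge a.e.\ for $f\in L^1$. Strong summability was studied by Schipp \cite{sch} in one dimension, by Rodin \cite{rod} for rectangles, and by G\'at, Goginava and Karagulyan \cite{ggk} for squares. To our knowledge, no critical index has been determined for the spherical means, and Harris's theorem, which is the case $\alpha=0$, is the strongest divergence result for them.

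In this paper we find the critical index of strong summability in every dimension and for all $1\le p\le2$. The hard part is the divergence below the index. The trigonometric kernels are described by Bessel functions, while the Walsh kernels depend on the binary digits of the lattice points near a sphere.

We now fix the notation (see \cite{sws} for background). Let $\N:=\{0,1,\dots\}$, $I:=[0,1)$ and $I_b:=[0,2^{-b})$. Write $n=\sum_s n_s2^s$ for $n\in\N$ and $x=\sum_sx_s2^{-s-1}$ for $x\in I$, with the terminating expansion for dyadic rationals. The Walsh--Paley functions are $\omega_n(x):=(-1)^{\sum_s n_sx_s}$. They are the characters of the dyadic group, which we identify with $I$ as a measure space, and convolution refers to this group. We have $\omega_n\omega_m=\omega_{n\oplus m}$, where $\oplus$ is digitwise addition modulo $2$.

Throughout, $d\ge2$. For $n=(n^1,\dots,n^d)\in\N^d$ and $x\in I^d$ put $\omega_n(x):=\prod_j\omega_{n^j}(x^j)$ and $\hat f(n):=\int_{I^d}f\omega_n$. By $|n|$ we mean the Euclidean norm. The operator
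\[
E_Af:=\sum_{n\in[0,2^A)^d}\hat f(n)\omega_n
\]
averages $f$ over the dyadic cubes of side $2^{-A}$. Lebesgue measure is denoted by $\mes$. The positive constants $c,C$ may depend on $d,p,\alpha$ and $\varepsilon$.

For $\alpha>-1/2$ define the Bochner--Riesz means, the strong means and their maximal operator by
\[
S_r^\alpha f:=\sum_{|n|<r}\Big(1-\frac{|n|^2}{r^2}\Big)^\alpha\hat f(n)\omega_n,
\]
\[
H_R^\alpha f:=\Big(\frac1R\int_0^R|S_r^\alpha f-f|^2dr\Big)^{1/2},\qquad
H_*^\alpha f:=\sup_{R>0}\Big(\frac1R\int_0^R|S_r^\alpha f|^2dr\Big)^{1/2}.
\]
The restriction on $\alpha$ makes these integrals finite. Our main result is the following.

\begin{thm}\label{main}
Let $1\le p\le2$ and $\alpha>-1/2$.
\begin{enumerate}
\item[(i)] If $\alpha>\alpha(p)$, then $H_R^\alpha f\to0$ a.e.\ as $R\to\infty$ for every $f\in L^p(I^d)$.
\item[(ii)] If $\alpha<\alpha(p)$, then there is an $f\in L^p(I^d)$ with $\limsup_{R\to\infty}H_R^\alpha f=\infty$ a.e.
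\end{enumerate}
\end{thm}

Thus the spherical partial sums are a.e.\ strongly summable on $L^p$ for $p>2d/(d+1)$, and not for $p<2d/(d+1)$. For Harris's circular sums the threshold is $4/3$. Part (ii) also shows that for $0\le\alpha<(d-1)/2$ the ordinary means $S_r^\alpha f$ of some integrable function are a.e.\ unbounded. For continuous functions the index is different.

\begin{thm}\label{unif}
If $\alpha>d/2-1$, then $H_R^\alpha f\to0$ uniformly on $I^d$ for every $f\in C([0,1]^d)$. If $-1/2<\alpha<d/2-1$, then $\limsup_{R\to\infty}H_R^\alpha f(0)=\infty$ for some $f\in C([0,1]^d)$.
\end{thm}

The index in Theorem \ref{main} is the trigonometric one. For the ordinary means the two systems behave differently. Let $c_p$ be the norm, on the four-dimensional space $\ell^p_4$, of the orthogonal projection onto the vectors with sum zero. We shall see that $c_p>1$ whenever $p\ne2$.

\begin{thm}\label{norm}
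Let $1\le p\le\infty$, $p\ne2$. The operators $S_r^\alpha$, $r>0$, are uniformly bounded on $L^p(I^d)$ if $\alpha>(d-1)|1/p-1/2|$. They are not uniformly bounded if $0\le\alpha<\frac15\log_2c_p$. In the latter case, if $p<2$, then $S_r^\alpha f$ is a.e.\ unbounded for some $f\in L^p(I^d)$.
\end{thm}

So the Carleson--Sj\"olin theorem has no Walsh analogue for any $p\neq2$. We do not treat the endpoints in Theorems \ref{main} and \ref{unif}, and we do not determine the exact index for the ordinary means. For convergence in the $L^1$ norm, Theorems \ref{unif} and \ref{norm} place it between $d/2-1$ and $(d-1)/2$.

The divergence statements of Theorems \ref{main} and \ref{unif} rest on a counting lemma. From here on, subscripts on $n$ label different integers.

\begin{lem}\label{count}
Let $\varepsilon>0$ and let $N$ be a power of $2$. The number of integer solutions of
\[
n_1\oplus n_2\oplus n_3\oplus n_4=0,\qquad |n_1^2+n_2^2-n_3^2-n_4^2|\le N,\qquad N\le n_1,\dots,n_4<2N,
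\]
is at most $CN^{2+\varepsilon}$.
\end{lem}

The solutions with $n_1=n_3$ and $n_2=n_4$ show that the exponent $2$ is optimal.

Estimating a Walsh kernel through its fourth moment, and counting the resulting quadruples on blocks of binary digits, is a technique of G\'at \cite[Lemma 2.1]{gat}. There the arithmetic relation is linear and any power saving suffices. Here each block has to give almost the full saving. We obtain this from Shmerkin's theorem on self-similar measures \cite{shm} when a certain slope is irrational. The other slopes are removed by the broad--narrow method of Bourgain and Guth \cite{bg}.

\section{Further lemmas and the proofs}

Besides standard facts we use two published theorems. The first is the case of \cite[Theorem 1.11]{shm} with a one-point base space, ratio $1/2$ and $q=2$.

\begin{thmA}[Shmerkin]
Let $X_0,X_1,\dots$ be independent copies of a real random variable taking $k\ge2$ values, with probabilities $p_1,\dots,p_k>0$. Let $\mu_n$ and $\mu$ be the laws of $\sum_{l<n}2^{-l}X_l$ and $\sum_{l\ge0}2^{-l}X_l$. Suppose that, for some $R$ and infinitely many $n$, the measure $\mu_n$ has $k^n$ distinct atoms which are $2^{-Rn}$-separated. Then
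\[
\lim_{K\to\infty}-\frac1K\log_2\sum_{j\in\Z}\mu\big([j2^{-K},(j+1)2^{-K})\big)^2=\min\Big(1,-\log_2\sum_jp_j^2\Big).
\]
\end{thmA}

\begin{thmB}[Stein \cite{ste61}]
Let $1\le p\le2$, and let $T_1,T_2,\dots$ be bounded linear operators on $L^p$ of a compact abelian group which commute with translations. If $f\mapsto\sup_m|T_mf|$ is not of weak type $(p,p)$, then $\sup_m|T_mf|=\infty$ a.e.\ for some $f\in L^p$.
\end{thmB}

We also use the Fej\'er function $\chi(y):=\int_{-1}^1(1-|t|)e^{\imath ty}dt$. It is nonnegative, it is at least $1/2$ on $[-1,1]$, and $\int_\R\chi(y)e^{\imath ty}dy=2\pi(1-|t|)_+$.

Four lemmas lead to Lemma \ref{count}. For the first one put
\[
\varphi(\theta):=\frac{3+\cos\theta}4,\qquad\psi(\theta):=\frac{5+\cos\theta}6,
\]
and for real $a,g,h$ let
\[
\Lambda_K(a,g,h):=\int_{-2^K}^{2^K}\prod_{l=1}^K\varphi(2^{-l}at)\,\varphi(2^{-l}gt)\,\psi(2^{-l}ht)\,dt .
\]

\begin{lem}\label{riesz}
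If $a,g,h\ne0$ and $g/a$ is irrational, then $\Lambda_K(a,g,h)\le2^{o(K)}$ as $K\to\infty$.
\end{lem}

\begin{proof}
One of $h/a$ and $h/g$ is irrational. By the symmetry in $a$ and $g$, we may assume that $h/g$ is. Put $\eta(\theta):=(2+\cos\theta)/3$ and $\lambda:=\log2/\log3$. In the variable $y=\sin^2(\theta/2)\in[0,1]$ we have
\[
\varphi=1-y/2,\qquad\psi=1-y/3,\qquad\eta=1-2y/3 .
\]
Hence $\varphi\le\eta^\lambda$ and $\psi\le\eta^{1-\lambda}$, since the right sides are concave in $y$ and equality holds at $y=0,1$. By H\"older's inequality it is enough to prove that
\begin{equation}\label{two}
\int_{-2^K}^{2^K}\prod_{l=1}^K\eta(2^{-l}bt)\,\varphi(2^{-l}gt)\,dt\le2^{o(K)}
\end{equation}
for $b=a$ and $b=h$. In both cases $b/g$ is irrational.

Take independent random variables $\zeta,\zeta'$ with values in $\{0,1\}$ and with variances $1/6$ and $1/8$. Then $|\E e^{\imath\theta\zeta}|^2=\eta(\theta)$ and $|\E e^{\imath\theta\zeta'}|^2=\varphi(\theta)$. The variable $X=(b\zeta+g\zeta')/2$ takes four values, and $\sum p_j^2=\frac23\cdot\frac34=\frac12$. In the notation of Theorem A, the integrand in \eqref{two} is $|\hat\mu_K(t)|^2$.

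The atoms of $\mu_n$ are the $4^n$ numbers $2^{-n}(bk+gk')$ with $0\le k,k'<2^n$. Let $q$ be a large denominator of a convergent of $b/g$, and let $2^n\le q<2^{n+1}$. For $0<|k|<q$ the distance from $kb/g$ to $\Z$ exceeds $1/(2q)$. So the atoms are $|g|2^{-2n-2}$-separated, and Theorem A applies with $R=3$. The integral in \eqref{two} is at most
\[
\begin{split}
2\int_\R\chi(2^{-K}t)|\hat\mu_K(t)|^2dt
&\le4\pi2^K(\mu_K\times\mu_K)\{|x-y|\le2^{-K}\}\\
&\le4\pi2^K(\mu\times\mu)\{|x-y|\le C_{b,g}2^{-K}\}\\
&\le C'_{b,g}2^K\sum_j\mu\big([j2^{-K},(j+1)2^{-K})\big)^2=2^{o(K)}.\qedhere
\end{split}
\]
\end{proof}

The digits of a quadruple with dyadic sum zero will be described by the following model. Let $1\le i\le\nu$ be integers. For $i<s\le\nu$ let $\xi_s=(\xi_s^0,\xi_s^1,\xi_s^2,\xi_s^3)$ be independent random vectors, each uniformly distributed on the eight signed coordinate vectors of $\R^4$.

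In the next lemma the coordinates of $\xi_s$ are revealed at different times. They are dependent, because exactly one of them is nonzero, and the proof uses weights to keep track of this.

\begin{lem}\label{blocks}
Let $K,M\ge1$, $u\ge\max(i,K)$ and $v\ge u+K$ be integers. Put $j_m:=u+v+mK$ and suppose that $j_{M+1}\le\nu$. Let $\F_j$ be the $\sigma$-algebra generated by
\[
\xi_s^1\ \ (s\le j),\qquad\xi_s^2\ \ (s\le j-u),\qquad\xi_s^3,\ \xi_s^0\ \ (s\le j-v).
\]
For $1\le m\le M$ let $Y_m$ be a real $\F_{j_m}$-measurable variable, and let
\[
L_m:=\sum_{l=1}^K2^{-l}\big(a\xi^1_{j_m+l}+g\xi^2_{j_m-u+l}+h\xi^3_{j_m-v+l}\big).
\]
Let $B$ be an event that prescribes the values of $\xi_s^1,\xi_s^2$ for all $i<s\le v$. Then
\[
\Prob\big(B,\ |Y_m+L_m|\le16\cdot2^{-K}\text{ for }1\le m\le M\big)\le2^{i-v}\big(32\cdot2^{-K}\Lambda_K(a,g,h)\big)^M .
\]
\end{lem}

\begin{proof}
Put $(\ell_1,\ell_2,\ell_3):=(0,u,v)$ and $(a_1,a_2,a_3):=(a,g,h)$. For $k=1,2,3$ we say that $\xi_s^k$ is revealed at time $s+\ell_k$. The $m$th block consists of the times in $(j_m,j_{m+1}]$. Since $u\ge K$ and $v-u\ge K$, at most one of $\xi_s^1,\xi_s^2,\xi_s^3$ is revealed in any one block.

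Given real $t_1,\dots,t_M$, put $\theta_s^k:=2^{-l}a_kt_m$ if $s+\ell_k=j_m+l$ with $1\le l\le K$ and $1\le m\le M$. Otherwise put $\theta_s^k:=0$. Define
\[
P_s^4:=1,\qquad P_s^3:=\psi(\theta_s^3),\qquad P_s^2:=\varphi(\theta_s^2)P_s^3,\qquad P_s^1:=\varphi(\theta_s^1)P_s^2,
\]
\[
w_s^k:=\frac{4P_s^k-(k-1)}{5-k}\qquad(k=1,2,3,4).
\]
We have $\varphi\ge1/2$, $P_s^3\ge2/3$ and $P_s^2\ge1/3$. Therefore $0<w_s^k\le P_s^k\le1$. We claim that
\begin{equation}\label{weights}
|\cos\theta_s^k+(4-k)w_s^{k+1}|\le(5-k)w_s^k\qquad(k=1,2,3).
\end{equation}
For $k=3$ this says $1+\cos\theta\le(4+2\cos\theta)/3$. For $k=1,2$ write $\varphi=\varphi(\theta_s^k)$ and $P=P_s^{k+1}$. Then \eqref{weights} reads
\[
|4\varphi+4P-3-k|\le4\varphi P+1-k .
\]
One side of this is $(1-\varphi)(1-P)\ge0$. The other is $(1+\varphi)(1+P)\ge(k+3)/2$, which follows from $\frac32\cdot\frac43=2$ and $\frac32\cdot\frac53=\frac52$.

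Next we define weights $Z_s(j)$. Suppose that exactly $k-1$ of the variables $\xi_s^1,\xi_s^2,\xi_s^3$ have been revealed by time $j$. Put $Z_s(j):=w_s^k$ if all these $k-1$ variables vanish, and $Z_s(j):=1$ otherwise. Let $W_m:=\prod_sZ_s(j_m)$. Then $W_m$ is positive and $\F_{j_m}$-measurable, it does not depend on $t_1,\dots,t_{m-1}$, and $W_{M+1}=1$. Moreover,
\begin{equation}\label{step}
\big|\E(e^{\imath t_mL_m}W_{m+1}\mid\F_{j_m})\big|\le W_m .
\end{equation}
Indeed, the conditional expectation is a product over $s$. The factor of $s$ equals $Z_s(j_m)$, unless some $\xi_s^k$ is revealed in the $m$th block and $\xi_s^1=\dots=\xi_s^{k-1}=0$. In that case $\xi_s^k$ takes each of the values $\pm1$ with conditional probability $1/(2(5-k))$. The factor is then
\[
\frac{\cos\theta_s^k+(4-k)w_s^{k+1}}{5-k},
\]
and by \eqref{weights} its modulus is at most $w_s^k=Z_s(j_m)$.

The indicator of $\{|Y_m+L_m|\le16\cdot2^{-K}\}$ is majorized by the nonnegative $\F_{j_{m+1}}$-measurable variable $\chi_m:=2\chi(2^{K-4}(Y_m+L_m))$. The definition of $\chi$ and \eqref{step} give
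\[
\E(\chi_mW_{m+1}\mid\F_{j_m})\le32\cdot2^{-K}\int_{-2^K}^{2^K}W_m\,dt_m .
\]
Apply this for $m=M,M-1,\dots,1$. The probability in the lemma is then at most
\begin{equation}\label{iterated}
(32\cdot2^{-K})^M\int_{[-2^K,2^K]^M}\E(1_BW_1)\,dt_1\cdots dt_M .
\end{equation}

The last expectation is again a product over $s$. If $s>v$ and $k-1$ of the three variables have been revealed by time $j_1$, then the factor is
\[
\frac{k-1}4+\frac{5-k}4\,w_s^k=P_s^k=P_s^1,
\]
because the angles of the revealed variables are zero. If $s\le v$, then $\xi_s^1$ and $\xi_s^2$ have been revealed by time $j_1$, so $P_s^1=P_s^3\ge2/3$. When $B$ prescribes $\xi_s^1=\xi_s^2=0$, the factor is $w_s^3/2$. Otherwise it is at most $1/8$. In both cases it is at most $P_s^1/2$. Thus
\[
\E(1_BW_1)\le2^{i-v}\prod_sP_s^1=2^{i-v}\prod_{m=1}^M\prod_{l=1}^K\varphi(2^{-l}at_m)\,\varphi(2^{-l}gt_m)\,\psi(2^{-l}ht_m).
\]
Inserting this in \eqref{iterated} proves the lemma.
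\end{proof}

For a real number $y$ put
\begin{equation}\label{zdef}
z_0:=y+\sum_{i<s\le\nu}\xi_s^02^{-s},\qquad z_k:=\sum_{i<s\le\nu}\xi_s^k2^{-s}\quad(k=1,2,3).
\end{equation}

\begin{lem}\label{quadric}
Let $a\in[1,2]$ and $g\in(0,1]$ with $g/a$ irrational, and let $0<\varepsilon<1$. There are $K_0\in\N$ and $C_0$, depending only on $a,g,\varepsilon$, such that for all $i,\nu,y$ and all integers $u\ge\max(i,K_0)$ the event
\begin{equation}\label{event}
|z_0-a|\le2^{-K_0},\quad|2^uz_3-g|\le2^{-K_0},\quad|z_2|\le2^{-u-K_0},\quad|z_0z_1+z_2z_3|\le2^{-\nu}
\end{equation}
has probability at most $C_02^{i+u-\nu+\varepsilon\nu}$.
\end{lem}

\begin{proof}
For each $h$ with $1/2\le|h|\le1$, Lemma \ref{riesz} gives an integer $K=K(h)\ge3$ with $32\Lambda_K(a,g,h)\le2^{\varepsilon K/2}$. Choose a finite set $\mathcal H$ of such numbers $h$ so that the intervals with centres $h$ and radii $2^{-K(h)}$ cover $[-1,-1/2]\cup[1/2,1]$. Put $K_0:=\max_{h\in\mathcal H}K(h)$.

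We may assume that $\nu>i+u$. Consider an outcome in \eqref{event}, and let $v$ be the largest integer with $v\le\nu-u$ and $|z_2|\le2^{-v}$. Then $v>i$. Since $z_0\ge7/8$ and $|2^uz_3|\le9/8$, we have
\begin{equation}\label{z1}
|z_1|\le3\cdot2^{-u-v}\le2^{-v}.
\end{equation}
So for $k=1,2$ the integer $\sum_{i<s\le v}\xi_s^k2^{v-s}$ belongs to $\{-1,0,1\}$. This forces the string $(\xi_s^k)_{i<s\le v}$ to be zero or of the form $\pm(0,\dots,0,1,-1,\dots,-1)$. For a given $v$, the outcome therefore lies in one of at most $(2\nu+1)^2$ events $B$ of the kind considered in Lemma \ref{blocks}. Each of them has probability at most $2^{i-v}$. For $v=\nu-u$ this is $2^{i+u-\nu}$.

Now let $v<\nu-u$. Then $v\ge u+K_0$ and $1/2<|2^vz_2|\le1$. Thus $|2^vz_2-h|\le2^{-K}$ for some $h\in\mathcal H$, where $K=K(h)$. Fix $v$, $B$ and $h$. We show that the corresponding part of \eqref{event} has probability at most
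\begin{equation}\label{part}
4^{K_0}2^{i+u-\nu+\varepsilon\nu/2}.
\end{equation}
If $\nu-u-v<2K$, this follows from $\Prob(B)\le2^{i-v}$. Otherwise put $M:=\lfloor(\nu-u-v)/K\rfloor-1$ and use the notation of Lemma \ref{blocks}.

Let $j=j_m$ with $1\le m\le M$. Truncate the sums defining $z_0,z_1,z_2,z_3$ at $s=j-v,\ j,\ j-u,\ j-v$ respectively, and call the results $z_0',\dots,z_3'$. The variable $Y_m:=2^j(z_0'z_1'+z_2'z_3')$ is $\F_j$-measurable, and
\[
\begin{split}
2^j(z_0z_1+z_2z_3)-Y_m={}&z_0\sum_{l\ge1}2^{-l}\xi^1_{j+l}+2^uz_3\sum_{l\ge1}2^{-l}\xi^2_{j-u+l}\\
&+2^vz_2'\sum_{l\ge1}2^{-l}\xi^3_{j-v+l}+2^jz_1'(z_0-z_0'),
\end{split}
\]
where $\xi_s:=0$ for $s>\nu$. We have $|2^vz_2'-h|\le2^{-K}+2^{u+v-j}\le2\cdot2^{-K}$. Hence the sum of the first three terms on the right differs from $L_m$ by at most $(3+2+3)2^{-K}$. By \eqref{z1}, $|z_1'|\le4\cdot2^{-u-v}$, so the fourth term has modulus at most $4\cdot2^{-u}\le4\cdot2^{-K}$. Finally, $2^j|z_0z_1+z_2z_3|\le2^{j-\nu}\le2^{-K}$. Altogether,
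\[
|Y_m+L_m|\le13\cdot2^{-K}\qquad(1\le m\le M).
\]
Lemma \ref{blocks} bounds the probability by $2^{i-v-(1-\varepsilon/2)KM}$. Since $\nu-u-v-2K\le KM\le\nu$, this gives \eqref{part}. Summation over $v$, $B$ and $h$ costs a factor of at most $\nu(2\nu+1)^2\#\mathcal H$, which is $O(2^{\varepsilon\nu/2})$.
\end{proof}

We return to the Walsh functions. Let $N=2^{\nu-1}$. For a dyadic interval $J\subset[1,2)$ put
\[
F_J(x,\tau):=\sum_{n/N\in J}e^{\imath\tau n^2}\omega_n(x)\qquad(x\in I,\ \tau\in\R).
\]
Norms of these functions are taken with respect to the probability measure $\frac N\pi\chi(2N\tau)\,dx\,d\tau$. The integral of $e^{\imath\tau q}$ against this measure is $(1-|q|/(2N))_+$.

Fix $a\in[1,2]$ and $0<\varepsilon<1$. Given $L\ge1$, divide $J$ into equal consecutive intervals $J_0,\dots,J_{2^L-1}$. Call a pair $0\le k'<k<2^L$ \emph{good} if there are $\delta>0$ and $C_1$ such that
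\begin{equation}\label{good}
\|F_{J_k}F_{J_{k'}}\|_2^2\le C_1N^{2+\varepsilon}\mes J
\end{equation}
for all $N$ and all dyadic intervals $J\subset[1,2)\cap(a-\delta,a+\delta)$ with $N\mes J\ge2^L$.

\begin{lem}\label{pairs}
If $L$ is large enough, then every subset of $\{0,\dots,2^L-1\}$ with at least $2^{\varepsilon L}$ elements contains a good pair.
\end{lem}

\begin{proof}
Suppose that for infinitely many $L$ there is such a set $X_L$ with no good pair. We first pass to a limit by the rescaling used for Furstenberg's microsets \cite{fur}. Among the intervals $D=[m2^{L-w},(m+1)2^{L-w})$ with $m\in\N$ and $0\le w\le L$, choose one that maximizes $2^{\varepsilon w/2}\#(X_L\cap D)$. Comparison with $w=0$ gives $\#(X_L\cap D)\ge2^{\varepsilon L/2}$, so $L-w\to\infty$.

Map $D$ affinely onto $[0,1)$, and consider the normalized counting measure on the image of $X_L\cap D$. By maximality, it gives mass at most $2^{-\varepsilon l/2}$ to each dyadic interval of length $2^{-l}$ with $l\le L-w$. A weak limit of these measures therefore has no atoms, and its support is uncountable. In particular, the support contains two points at a distance $g\in(0,1]$ with $g/a$ irrational.

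Take $K_0$ from Lemma \ref{quadric}. For a suitable large $L$, fixed from now on, there are $k>k'$ in $X_L$ with
\[
2^{w-L}\le2^{-K_0-1},\qquad|2^{w-L}(k-k')-g|\le2^{-K_0-1}.
\]
We show that this pair is good with $\delta=2^{-K_0}$, which is a contradiction.

Let $J$ be as in \eqref{good}, with $\mes J=2^{1-i}$. Then $i\ge K_0$. The points $n/N\in J$ are the numbers $y+\sum_{i<s\le\nu}\pm2^{-s}$, where $y$ is their mean and the signs encode the digits of $n$. Four such points $y_l=n_l/N$ satisfy $n_1\oplus\dots\oplus n_4=0$ exactly when, for each $s$, their four signs have product $1$. These $8^{\nu-i}$ quadruples correspond bijectively to the outcomes of the model \eqref{zdef}, through
\[
\begin{aligned}
y_1&=z_0+z_1+z_2+z_3,&\qquad y_2&=z_0+z_1-z_2-z_3,\\
y_3&=z_0-z_1-z_2+z_3,& y_4&=z_0-z_1+z_2-z_3 .
\end{aligned}
\]
In these coordinates $y_1^2+y_2^2-y_3^2-y_4^2=8(z_0z_1+z_2z_3)$.

The left side of \eqref{good} is at most the number of these quadruples with $y_1,y_3\in J_k$, $y_2,y_4\in J_{k'}$ and $|n_1^2+n_2^2-n_3^2-n_4^2|\le2N$. Each of them has $z_0\in J$ and $|z_0z_1+z_2z_3|\le2^{-\nu}$. From
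\[
4z_2=(y_1-y_3)-(y_2-y_4),\qquad4z_3=(y_1-y_2)+(y_3-y_4)
\]
we also get $|z_2|\le2^{-i-L}$ and $|2^{i+L}z_3-(k-k')|\le1$. So \eqref{event} holds with $u=i+w$. By Lemma \ref{quadric}, the number of quadruples is at most
\[
8^{\nu-i}C_02^{2i+w-\nu+\varepsilon\nu}=C_02^w2^{(2+\varepsilon)\nu-i},
\]
which gives \eqref{good}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Let $0<\varepsilon<1$ and $a\in[1,2]$. Fix $L\ge4/\varepsilon$ for which Lemma \ref{pairs} holds. Choose $\delta$ and $C_1$ that serve all the good pairs, and let $J$ be as in \eqref{good}.

At a given point $(x,\tau)$ put $F^*:=\max_k|F_{J_k}|$, and consider the indices $k$ with $|F_{J_k}|\ge2^{-L}F^*$. If there are fewer than $2^{\varepsilon L}$ of them, then $|F_J|\le(2^{\varepsilon L}+1)F^*$. Otherwise they contain a good pair, and $|F_J|^2\le2^{4L}|F_{J_k}F_{J_{k'}}|$. Integration gives
\[
\|F_J\|_4^4\le2^{5\varepsilon L}\sum_{k<2^L}\|F_{J_k}\|_4^4+2^{10L}C_1N^{2+\varepsilon}\mes J .
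\]
Iterate this until the intervals contain fewer than $2^L$ points $n/N$. There are at most $L^{-1}\log_2N$ steps, and the fourth powers of the norms for the final intervals have sum at most $2^{3L}N$. Hence
\[
\|F_J\|_4^4\le C_{a,\varepsilon}N^{2+6\varepsilon}
\]
for every dyadic $J\subset[1,2)\cap(a-\delta,a+\delta)$. This bound is trivial if $N\mes J<2^L$.

By the compactness of $[1,2]$, the interval $[1,2)$ has a finite partition, independent of $N$, into intervals of this kind. Minkowski's inequality gives $\|F_{[1,2)}\|_4^4\le CN^{2+6\varepsilon}$. All terms in the expansion of the left side are nonnegative, and each solution counted in the lemma contributes at least $1/2$. Since $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

For $N$ a power of $2$ and $\tau\in\R$ put
\[
z:=N^{-2}-\imath\tau,\qquad\Theta_\tau:=\sum_{n\in[N,2N)^d}e^{-z|n|^2}\omega_n .
\]

\begin{cor}\label{flat}
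Let $\varepsilon>0$. There is a set $\mathcal T\subset[-1/N,1/N]$ with $\mes\mathcal T\ge1/N$ such that for $\tau\in\mathcal T$
\[
\|\Theta_\tau\|_2^2\ge cN^d,\qquad\|\Theta_\tau\|_4^4\le CN^{2d+\varepsilon},\qquad\|\Theta_\tau\|_1\ge cN^{(d-\varepsilon)/2}.
\]
\end{cor}

\begin{proof}
The first bound follows from Parseval's identity. We have $\Theta_\tau(x)=\prod_j\vartheta_\tau(x^j)$, where $\vartheta_\tau=\sum_{N\le n<2N}e^{-zn^2}\omega_n$. Expanding the fourth power and applying Lemma \ref{count} gives
\[
N\int_{-1/N}^{1/N}\|\vartheta_\tau\|_4^4\,d\tau\le2N\int_\R\chi(N\tau)\|\vartheta_\tau\|_4^4\,d\tau\le CN^{2+\varepsilon/d}.
\]
Chebyshev's inequality now gives $\mathcal T$ and the second bound. The third follows from $\|\Theta_\tau\|_2^3\le\|\Theta_\tau\|_1\|\Theta_\tau\|_4^2$.
\end{proof}

We connect $\Theta_\tau$ with the strong means by applying Plancherel's theorem in the summation parameter. This is a familiar device for square functions; compare \cite{kas}.

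\begin{lem}\label{laplace}
Let $\alpha>-1/2$, and let $f$ be a Walsh polynomial with spectrum in $[N,2N)^d$. Then at every point
\[
\int_{-1/N}^{1/N}|f*\Theta_\tau|^2d\tau\le CN^{2\alpha}(H_*^\alpha f)^2,\qquad\sup_{|\tau|\le1/N}|f*\Theta_\tau|\le CN^{\alpha+1}H_*^\alpha f .
\]
\end{lem}

\begin{proof}
Fix $x$ and put
\[
\Phi(s):=s^\alpha S^\alpha_{\sqrt s}f(x)=\sum_{|n|^2<s}(s-|n|^2)^\alpha\hat f(n)\omega_n(x).
\]
Integration term by term gives
\[
f*\Theta_\tau(x)=\frac{z^{\alpha+1}}{\Gamma(\alpha+1)}\int_0^\infty\Phi(s)e^{-s/N^2}e^{\imath\tau s}ds .
\]
Since $S_r^\alpha f=0$ for $r\le N$, splitting into the ranges $2^lN<r\le2^{l+1}N$ yields
\[
\int_0^\infty|\Phi(s)|^2e^{-s/N^2}ds=2\int_N^\infty r^{4\alpha+1}e^{-r^2/N^2}|S_r^\alpha f(x)|^2dr\le CN^{4\alpha+2}(H_*^\alpha f(x))^2 .
\]
For $|\tau|\le1/N$ we have $|z|\le2/N$. The first assertion now follows from Plancherel's theorem, and the second from the Cauchy--Schwarz inequality.
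\end{proof}

We turn to the upper estimates. Choose $\gamma\in C^\infty(\R)$, supported in $[1/4,1]$, with $\sum_{k\in\Z}\gamma(2^ky)=1$ for $y>0$. Put
\[
m_0(s):=(1-s)^\alpha\sum_{k\le0}\gamma(2^k(1-s)),\qquad m_k(s):=(2^k(1-s))^\alpha\gamma(2^k(1-s))\quad(k\ge1)
\]
for $s<1$, and let all these functions vanish for $s\ge1$. They are smooth on $[0,\infty)$, and $m_0(0)=1$.

For $r>1$ let $A=A(r)$ be the integer with $r\in\Delta_A:=(2^{A-1},2^A]$. Define
\[
K_{k,r}:=\sum_{n\in[0,2^A)^d}\widetilde m_k(|n|^2/r^2)\,\omega_n,
\]
where $\widetilde m_0:=m_0-1$ and $\widetilde m_k:=m_k$ for $k\ge1$. Then
\begin{equation}\label{decomp}
S_r^\alpha f-E_{A(r)}f=\sum_{k\ge0}2^{-k\alpha}f*K_{k,r}\qquad(r>1).
\end{equation}
Write $\|\cdot\|_{(A)}$ for the norm of $L^2(\Delta_A,dr/r)$.

\begin{lem}\label{kernel}
For $k\ge0$, $A\ge1$, $r\in\Delta_A$ and $h\in L^2(\Delta_A)$ we have
\begin{gather}
\|K_{k,r}\|_1+\int_{I^d}\|K_{k,\cdot}(x)\|_{(A)}dx\le C2^{k(d-1)/2},\label{k1}\\
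\int_{I^d\setminus I_b^d}\|K_{k,\cdot}(x)\|_{(A)}dx\le C2^{k(d-1)/2}\,2^{b+k-A}\qquad(0\le b\le A-k),\label{k2}\\
\Big\|\int_{\Delta_A}h(r)K_{k,r}\frac{dr}r\Big\|_1\le C2^{k(d/2-1)}\|h\|_{(A)}.\label{k3}
\end{gather}
\end{lem}

\begin{proof}
Put $m:=\max(A-k,0)$, and write $n=2^mq+l$ with $l\in[0,2^m)^d$ and $q\in[0,2^{A-m})^d$. Let $\Omega$ be the set of pairs $(r,q)$ with $r\in\Delta_A$ and $|r-2^m|q||\le C2^{A-k}$, where $C$ is large. We claim that
\begin{equation}\label{expand}
\widetilde m_k(|n|^2/r^2)=\sum_{\kappa\in\Z^d}e_\kappa(r,q)e^{\imath\kappa\cdot l/2^m},\qquad|e_\kappa(r,q)|\le C(1+|\kappa|)^{-2d-2}1_\Omega(r,q).
\end{equation}
For $m=0$ only the term $\kappa=0$ is needed. For $m>0$ consider the function $y\mapsto\widetilde m_k(4^m|q+y|^2/r^2)$ on $[-\pi,\pi]^d$. Its derivatives of each order are bounded uniformly in $k,A,r,q$, and it vanishes identically unless $(r,q)\in\Omega$. Multiply it by a fixed smooth function that is supported in $(-\pi,\pi)^d$ and equals $1$ on $[0,1]^d$. The Fourier series of the product gives \eqref{expand}.

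Consequently $K_{k,r}(x)=\sum_\kappa U_\kappa(r,x)V_\kappa(x)$, where
\[
U_\kappa(r,x):=\sum_qe_\kappa(r,q)\omega_{2^mq}(x),\qquad V_\kappa(x):=\prod_{j=1}^d\prod_{s<m}\big(1+(-1)^{x_s^j}e^{\imath\kappa^j2^{s-m}}\big).
\]
These two functions depend on disjoint sets of digits of $x$, so they are independent.

Put $\theta=\kappa^j2^{s-m-1}$. The factor of $V_\kappa$ with indices $j,s$ has $L^1$ norm $|\cos\theta|+|\sin\theta|$, which lies between $1$ and $\min(\sqrt2,1+|\theta|)$. The set $\{x_s^j=1\}$ contributes $|\sin\theta|$ to this norm. Outside $I_b^d$ some digit $x_s^j$ with $s<b$ equals $1$. Hence
\[
\|V_\kappa\|_1\le C(1+|\kappa|)^{d/2},\qquad\int_{I^d\setminus I_b^d}|V_\kappa|\le C2^{b-m}(1+|\kappa|)^{d/2+1}\quad(b\le m).
\]

For fixed $r$, the points $q$ with $(r,q)\in\Omega$ lie in a shell of bounded thickness about a sphere of radius at most $2^k$. So there are at most $C2^{k(d-1)}$ of them. For fixed $q$, the corresponding set of radii has $dr/r$-measure at most $C2^{-k}$. Parseval's identity and the Cauchy--Schwarz inequality give
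\[
\|U_\kappa(r,\cdot)\|_2\le\frac{C2^{k(d-1)/2}}{(1+|\kappa|)^{2d+2}},\qquad
\Big\|\int_{\Delta_A}h(r)U_\kappa(r,\cdot)\frac{dr}r\Big\|_2\le\frac{C2^{k(d/2-1)}\|h\|_{(A)}}{(1+|\kappa|)^{2d+2}} .
\]
The first of these bounds also holds for $\int_{I^d}\|U_\kappa(\cdot,x)\|_{(A)}dx$. Multiplying the estimates for $U_\kappa$ and $V_\kappa$ and summing over $\kappa$ proves the lemma.
\end{proof}

\begin{lem}\label{square}
For $1\le p\le2$ the operator
\[
G_kf:=\Big(\int_1^\infty|f*K_{k,r}|^2\frac{dr}r\Big)^{1/2}
\]
is of weak type $(p,p)$ with constant at most $C(k+1)2^{k\alpha(p)}$.
\end{lem}

\begin{proof}
For each $n$ we have $\int_1^\infty|\hat K_{k,r}(n)|^2dr/r\le C2^{-k}$. For $k\ge1$ this follows from the support of $m_k$. For $k=0$ the coefficient is $O(|n|^2/r^2)$, and it vanishes unless $|n|\le2\sqrt d\,r$. Thus $\|G_kf\|_2\le C2^{-k/2}\|f\|_2$.

Next we check that $G_k$ is quasi-local. Let $f$ have mean zero and be supported in a dyadic cube of side $2^{-b}$. By translation we may assume that the cube is $I_b^d$. Then $f*K_{k,r}=0$ for $A(r)\le b$. Minkowski's inequality, \eqref{k1} and \eqref{k2} give
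\[
\int_{I^d\setminus I_b^d}G_kf\le\|f\|_1\sum_{A>b}\int_{I^d\setminus I_b^d}\|K_{k,\cdot}(x)\|_{(A)}dx\le C(k+1)2^{k(d-1)/2}\|f\|_1 .
\]
The dyadic Calder\'on--Zygmund decomposition now proves the case $p=1$. Since $\alpha(p)$ is an affine function of $1/p$, the other cases follow by Marcinkiewicz interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Choose $\alpha'$ with $\alpha(p)<\alpha'<\alpha$. By Lemma \ref{square}, each $G_kf$ is finite a.e., and $\sum_k\mes\{G_kf>2^{k\alpha'}\}<\infty$. Hence $\sum_k2^{-k\alpha}G_kf<\infty$ a.e. By \eqref{decomp},
\[
\int_1^\infty|S_r^\alpha f-E_{A(r)}f|^2\frac{dr}r<\infty\quad\text{a.e.}
\]
Wherever this integral is finite, dominated convergence gives $R^{-1}\int_1^R|S_r^\alpha f-E_{A(r)}f|^2dr\to0$. Since $E_Af\to f$ a.e., and $S_r^\alpha f=\hat f(0)$ for $r\le1$, part (i) follows.

(ii) Let $f_N:=\sum_{n\in[N,2N)^d}\omega_n$. Its modulus is $N^d$ on a cube of measure $N^{-d}$ and zero elsewhere, so $\|f_N\|_p=N^{d-d/p}$. Also $f_N*\Theta_\tau=\Theta_\tau$. With $\mathcal T$ from Corollary \ref{flat} put
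\[
V:=\frac1{\mes\mathcal T}\int_{\mathcal T}|\Theta_\tau|^2d\tau .
\]
Then $\|V\|_1\ge cN^d$ and $\|V\|_2^2\le CN^{2d+\varepsilon}$. By the Paley--Zygmund inequality, $V\ge cN^d$ on a set of measure at least $cN^{-\varepsilon}$. On this set Lemma \ref{laplace} gives
\[
H_*^\alpha f_N\ge cN^{(d-1)/2-\alpha}.
\]
If $H_*^\alpha$ were of weak type $(p,p)$, we would have $N^{(d-1)/2-\alpha-\varepsilon/p}\le CN^{d-d/p}$ for all $N$. This means $\alpha\ge\alpha(p)-\varepsilon/p$, which is false for small $\varepsilon$.

The function $H_*^\alpha f$ is the supremum of the moduli of $R^{-1/2}\int_0^Rh(r)S_r^\alpha f\,dr$, where $R$ is rational and $h$ runs through a countable dense subset of the unit ball of $L^2(0,R)$. Each of these operators is convolution with a Walsh polynomial. By Theorem B there is an $f\in L^p$ with $H_*^\alpha f=\infty$ a.e. The averages defining $H_*^\alpha f$ are bounded when $R$ stays bounded, so $\limsup_{R\to\infty}H_R^\alpha f=\infty$ a.e.
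\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Let $\alpha>d/2-1$. By \eqref{decomp}, \eqref{k3} and duality,
\[
\|S_\cdot^\alpha f(x)-E_Af(x)\|_{(A)}\le C\|f\|_\infty
\]
for all $x$ and $A$. Hence $H_*^\alpha f\le C\|f\|_\infty$ everywhere. The convergence is clear for Walsh polynomials, and a continuous $f$ is the uniform limit of the polynomials $E_Af$. This proves the first assertion.

Now suppose that $H_*^\alpha f(0)<\infty$ for all continuous $f$. The uniform boundedness principle gives $H_*^\alpha f(0)\le C\|f\|_\infty$. This extends to Walsh polynomials, since each of them is the a.e.\ limit of continuous functions with the same bound. Let $f$ be any bounded function. As $\|f_N\|_1=1$, Lemma \ref{laplace} applied to $f*f_N$ gives
\[
|f*\Theta_\tau(0)|\le CN^{\alpha+1}\|f\|_\infty\qquad(|\tau|\le1/N).
\]
Thus $\|\Theta_\tau\|_1\le CN^{\alpha+1}$. By Corollary \ref{flat}, this forces $\alpha\ge d/2-1$.
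\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Convolution with $K_{k,r}$ has norm at most $C$ on $L^2$. By \eqref{k1}, it has norm at most $C2^{k(d-1)/2}$ on $L^1$ and on $L^\infty$. Interpolation and \eqref{decomp} give the first assertion.

To see that $c_p>1$, consider the vectors $(3+t,t-1,t-1,t-1)$, which all have the projection $(3,-1,-1,-1)$. For finite $p\ne2$, the derivative at $t=0$ of the $p$th power of their norm is $p(3^{p-1}-3)\ne0$. So one of them is shorter than its projection. For $p=\infty$ take $t=-1$.

The set $Q:=\{(0,2),(1,1),(2,0),(3,3)\}$ is a coset of a subgroup of order four in $(\N^2,\oplus)$. The coordinates of its first three points have sum $2$, and those of the last point have sum $6$. After multiplication by $\omega_3(x^1)\omega_3(x^2)$, the polynomials with spectrum in $Q$ become the functions on a group of order four. Deleting the frequency $(3,3)$ becomes subtraction of the mean. So there is such a polynomial $g$ with $\|g\|_p=1$ and $\|g'\|_p=c_p$, where $g'$ is obtained from $g$ by this deletion.

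Let $g_s$ and $g_s'$ arise from $g$ and $g'$ by multiplying all frequencies by $4^s$. For $m\ge1$ put $M:=32^m$ and
\[
f:=\omega_M(x^1)\omega_M(x^2)\prod_{s=0}^{m-1}g_s,\qquad f':=\omega_M(x^1)\omega_M(x^2)\prod_{s=0}^{m-1}g_s' .
\]
The factors depend on disjoint blocks of digits, so $\|f\|_p=1$ and $\|f'\|_p=c_p^m$.

The frequencies of $f$ have the form $n=(M+k,M+l,0,\dots,0)$ with $0\le k,l<4^m$. Put $\sigma:=2(4^m-1)/3$. For the $3^m$ frequencies in which no block equals $(3,3)$ we have $k+l=\sigma$. For all the others $k+l\ge\sigma+4$. Choose $r=r_m$ with $r^2=2M^2+2M\sigma+4M$. The frequencies of the second kind then satisfy $|n|>r$, and those of the first kind satisfy
\[
r^2-|n|^2=4M-k^2-l^2=4M(1+O(2^{-m})).
\]
It follows that $(r^2/(4M))^\alpha S_r^\alpha f=f'+f*e$, where the Walsh polynomial $e$ has at most $3^m$ nonzero coefficients, each $O(2^{-m})$. Hence $\|e\|_1\le\|e\|_2\le C(\sqrt3/2)^m$. Since $r^2\le8M^2$, for large $m$ we obtain
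\[
\|S_{r_m}^\alpha f\|_p\ge c\,32^{-\alpha m}c_p^m .
\]
This tends to infinity when $\alpha<\frac15\log_2c_p$.

Finally let $p<2$ and $0\le\alpha<\frac15\log_2c_p$. By continuity, $\alpha<\frac15\log_2c_q$ for some $q\in(p,2)$. The operators $S_{r_m}^\alpha$ are contractions on $L^2$. If their maximal operator were of weak type $(p,p)$, they would be uniformly bounded on $L^q$, contrary to what we have just proved. Theorem B gives the required function.
\end{proof}

\end{document}
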